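\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newcommand{\V}{\mathcal{V}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\mathsc}[1]{{\normalfont\textsc{#1}}}
\newcommand{\opt}{\mathsc{Opt}}
\newcommand{\rand}{\mathsc{Rand}}
\newcommand{\vc}{\mathsc{Vertex Cover}}
\newcommand{\p}{\mathsf{P}}
\newcommand{\np}{\mathsf{NP}}
\newcommand{\conp}{\mathsf{coNP}}
\newcommand{\zpp}{\mathsf{ZPP}}
\newcommand{\rp}{\mathsf{RP}}
\newcommand{\crp}{\mathsf{coRP}}
\DeclareMathOperator{\E}{\mathbf{E}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Optimal Hardness for the Chamberlin-Courant Rule without PCPs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Chamberlin-Courant (or $1$-Borda) rule selects $k$ out of $m$ candidates so as to minimize the average rank that a voter gives to her favorite winner. A random committee scores $\frac{m+1}{k+1}$ in expectation. Munagala, Shen, and Wang proved that, unless $\zpp = \np$, efficient algorithms cannot do noticeably better, even if the optimum is smaller by a polynomial factor. Their proof rests on Feige's inapproximability theorem for maximum coverage, and on structural features of the instances built in its proof.

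We give a short proof that needs only the $\np$-completeness of \vc{} and Hoeffding's inequality. It also yields a stronger statement: the hardness persists when the optimum is $1 + o(1)$, that is, when almost all voters can have their first choice.
\end{abstract}

\section{Introduction}
In a multiwinner election, each voter $v$ in a set $\V$ of $n$ voters ranks a set $\C$ of $m$ candidates, and we must select a committee $T \subseteq \C$ of a given size $k$. Write $r_v(c) \in \{1, \ldots, m\}$ for the position of $c$ in the ranking of $v$, with $1$ being the best. Chamberlin and Courant~\cite{CC} proposed letting each voter be represented by her favorite member of $T$. This leads to the \emph{$1$-Borda score}
\[
r_{\V}(T) = \frac{1}{n} \sum_{v \in \V} r_v(T), \qquad \text{where } r_v(T) = \min_{c \in T} r_v(c).
\]
Let $\opt$ be the least score of a committee of size $k$, and let $\rand = \frac{m+1}{k+1}$, which is the expected score of a uniformly random one. Every election satisfies
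\begin{equation}
\label{eq:trivial}
1 \le \opt \le \rand.
\end{equation}

Munagala, Shen, and Wang~\cite{MSW} showed that the polynomial-time \textsc{Banzhaf} algorithm always scores at most $\rand$. Their main result, which is the subject of this paper, says that this guarantee is essentially the best possible.

\begin{theorem}[{\cite[Theorem 2]{MSW}}]
\label{thm:msw}
Fix constants $\delta \in (0,1)$ and $\alpha > 0$. If $\zpp \neq \np$, then neither of the following classes of elections can be told apart in polynomial time from the elections with $\opt \ge (1 - o(1)) \cdot \rand$:
\begin{enumerate}
    \item those with $\opt \le \rand^{\delta}$;
    \item those with $\opt \le k^{-\alpha} \cdot \rand$.
\end{enumerate}
\end{theorem}

\subsection{Results for $1$-Borda Score}
We give an elementary proof of Theorem~\ref{thm:msw}. Both parts follow from one stronger statement, proved in Section~\ref{sec:proof}: it is hard to tell the two ends of Eq.~(\ref{eq:trivial}) apart.

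\begin{theorem}
\label{thm:main}
Fix an integer $a \ge 2$. If $\zpp \neq \np$, then no polynomial-time algorithm separates the cases
\[
\opt \le 1 + \frac{1}{\sqrt{k}} \qquad \text{and} \qquad \opt \ge \left(1 - \frac{2}{\sqrt{k}}\right) \cdot \rand,
\]
even on elections in which $m = k^a$ and $k$ exceeds any prescribed constant.
\end{theorem}

\paragraph{The Earlier Proof.} The reduction in~\cite{MSW} turns the elements of a covering problem into voters and its sets into candidates, and then adds many randomly ranked ``dummy'' candidates. If a committee spends $d$ seats on dummies, an element that it leaves uncovered costs about $\frac{m}{d+1}$. To force a score of about $\frac{m}{k}$, one therefore needs an uncovered fraction of about $\frac{d+1}{k}$, for every $d$. That proof obtains this in two cases. For small $d$, it uses the constant gap in Feige's theorem~\cite{Feige}, which depends on the PCP theorem and parallel repetition. For large $d$, it uses the fact, extracted from Feige's proof, that every set contains exactly a $\frac{1}{k}$ fraction of the elements.

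\paragraph{Padding in Place of a Gap.} Our observation is that neither property is needed. If a graph has no vertex cover of size at most $k$, then any $k - d$ vertices miss at least $d+1$ edges, because a missed edge can be repaired with one more vertex. This count is already the required fraction, provided the graph has only $(1 + o(1)) k$ edges. We can arrange that by adding isolated edges, since each of them raises both the number of edges and the budget by one. This single argument handles all $d$, and it replaces the gap theorem, the regularity property, and the case analysis.

\paragraph{Consequences.} Theorem~\ref{thm:main} shows that the best approximation ratio for the $1$-Borda score is $(1 - o(1)) \cdot \rand$ (Corollary~\ref{cor:approx}). In Section~\ref{sec:det}, we also weaken the assumption to $\p \neq \np$ by using a known family of hash functions. That extension plays no part in the proofs of Theorems~\ref{thm:msw} and~\ref{thm:main}.

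\subsection{Related Work}
Skowron, Faliszewski, and Slinko~\cite{SFS} ruled out constant-factor approximations for the Chamberlin-Courant and Monroe scores, by reductions from $\np$-complete covering problems including \vc{}. The shape of our ballots, with the covering candidates on top and a long block of dummies next, appears in their work. Peters, Yu, Chan, and Elkind~\cite{PYCE} use a \vc{} reduction with additional forced seats to show hardness of exact optimization on restricted domains.

The closest work is~\cite{MSW}. We take from it the idea of ordering the dummies at random and controlling all committees by Hoeffding's inequality and a union bound. Our Lemma~\ref{lem:random} is a variant of the corresponding lemma there, and we prove it in full. Our contribution is the padding and counting argument, which makes a gapless reduction tight. Min-wise independence, used only in Section~\ref{sec:det}, is due to Broder, Charikar, Frieze, and Mitzenmacher~\cite{BCFM}, and the family we use is due to Chen, Huang, and Li~\cite{CHL}.

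On the algorithmic side, the paper~\cite{MSW} also shows that the greedy algorithm scores at most $2 \cdot \rand$. That proof is already elementary, and Appendix~\ref{app:greedy} records a shorter way to finish it.

\section{Preliminaries}
Let $\pi$ be a linear order on a set $D$ of size $M$. For $S \subseteq D$, let $\pi(S)$ be the position of the earliest member of $S$, with $\pi(\varnothing) = M + 1$. Equivalently,
\begin{equation}
\label{eq:count}
\pi(S) = 1 + \big| \{ c \in D \setminus S \mid c \text{ precedes every member of } S \} \big|.
\end{equation}
If $\pi$ is uniformly random, each $c \in D \setminus S$ is counted with probability $\frac{1}{|S|+1}$. Hence
\begin{equation}
\label{eq:mean}
\E[\pi(S)] = 1 + \frac{M - |S|}{|S|+1} = \frac{M+1}{|S|+1}.
\end{equation}

We use Hoeffding's inequality~\cite{Hoeffding} in the following form. If $R$ independent random variables take values in an interval of length $M$, then their average falls more than $1$ below its expectation with probability at most $\exp(-2R/M^2)$.

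\section{Hardness of $1$-Borda}

\subsection{An Elementary Reduction: Theorems~\ref{thm:msw} and~\ref{thm:main}}
\label{sec:proof}
We reduce from the following problem, which is $\np$-complete~\cite{Karp}.

\begin{definition}
An instance of \vc{} is a graph $G_0$ and an integer $b \ge 0$. It is a ``YES'' instance if some set of at most $b$ vertices meets every edge, and a ``NO'' instance otherwise.
\end{definition}

The dummy candidates will be ranked according to the orders in the next lemma.

\begin{lemma}
\label{lem:random}
Let $|D| = M \ge 1$ and $R = M^3$, and let $\pi_1, \ldots, \pi_R$ be independent uniformly random orders on $D$. With probability at least $\frac{2}{3}$,
\begin{equation}
\label{eq:good}
\frac{1}{R} \sum_{i=1}^{R} \pi_i(S) \ge \frac{M+1}{|S|+1} - 1 \qquad \text{for all } S \subseteq D.
\end{equation}
\end{lemma}
\begin{proof}
Each $\pi_i(S)$ lies in $[1, M+1]$. By Eq.~(\ref{eq:mean}) and Hoeffding's inequality, a fixed $S$ violates the bound with probability at most $e^{-2M}$. There are $2^M$ sets $S$, and $2^M e^{-2M} \le 2e^{-2} < \frac{1}{3}$.
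\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(G_0, b)$ be an instance of \vc{} with $q$ edges, and delete its isolated vertices. We may assume $b < q$, as otherwise the answer is ``YES''. We may also assume that $q$ is at least $4$ and exceeds any prescribed constant, as smaller instances can be solved by brute force.

\paragraph{Construction.} Set $k = q^2$, and obtain $G$ from $G_0$ by adding $k - b$ disjoint edges on new vertices. Then $G$ has a vertex cover of size at most $k$ if and only if $(G_0, b)$ is a ``YES'' instance. The number $N$ of edges of $G$ satisfies $k \le N \le k + q$, and $G$ has at most $2N \le 4k$ vertices. We build the following election with committee size $k$.
\begin{itemize}
    \item There are $m = k^a$ candidates: the vertices of $G$, and a set $D$ of $M \ge m - 4k$ dummies. Draw orders $\pi_1, \ldots, \pi_R$ on $D$ as in Lemma~\ref{lem:random}.
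    \item List the two endpoints of each edge of $G$ in some fixed order. For each edge $xy$ and each $i \in \{1, \ldots, R\}$, there is one voter with the ranking
    \[
    x \ \succ \ y \ \succ \ (D \text{ in the order } \pi_i) \ \succ \ (\text{all other vertices, in any order}).
    \]
\end{itemize}
Since $a$ is fixed, this takes polynomial time.

\paragraph{``YES'' Instances.} Take a vertex cover of $G_0$ of size at most $b$ and the first endpoint of every new edge, and fill any remaining seats arbitrarily. The voters of the new edges get rank $1$, and those of the $q$ old edges get rank at most $2$. Whatever the orders $\pi_i$ are, we obtain
\[
\opt \le 1 + \frac{q}{N} \le 1 + \frac{1}{q}.
\]

\paragraph{``NO'' Instances.} Suppose Eq.~(\ref{eq:good}) holds. Consider any committee $T$, and let $S = T \cap D$ and $d = |S|$. The $k - d$ vertices in $T$ miss at least $d + 1$ edges. Indeed, if they missed at most $d$, then adding one endpoint of each missed edge would give a vertex cover of $G$ of size at most $k$.

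The $i^{\text{th}}$ voter $v$ of a missed edge has $r_v(T) \ge 2 + \pi_i(S)$, and this includes the case $S = \varnothing$. By Eq.~(\ref{eq:good}), the $R$ voters of such an edge have average cost at least $\frac{M+1}{d+1}$. Each edge accounts for a $\frac{1}{N}$ fraction of the voters, so
\begin{equation}
\label{eq:key}
r_{\V}(T) \ge \frac{d+1}{N} \cdot \frac{M+1}{d+1} = \frac{M+1}{N}.
\end{equation}
Since $\frac{4k}{m+1} \le \frac{4}{k} \le \frac{1}{q}$, it follows that
\[
\opt \ge \frac{m + 1 - 4k}{k + q} \ge \frac{1 - 1/q}{1 + 1/q} \cdot \frac{m+1}{k} \ge \left(1 - \frac{2}{q}\right) \cdot \rand.
\]

\paragraph{Completing the Proof.} Recall that $q = \sqrt{k}$. Suppose a polynomial-time algorithm separates the two cases in the theorem, and run it on our election. This always recognizes a ``YES'' instance, and recognizes a ``NO'' instance with probability greater than $\frac{1}{2}$.\footnote{Using polynomially many fair coins, we can sample $(\pi_1, \ldots, \pi_R)$ to within total variation distance $\frac{1}{10}$, so that Eq.~(\ref{eq:good}) holds with probability at least $\frac{2}{3} - \frac{1}{10}$. The ``YES'' case does not depend on the distribution.} Hence $\np \subseteq \crp$, and taking complements gives $\conp \subseteq \rp$. Therefore $\np \subseteq \crp \subseteq \conp \subseteq \rp$, and so $\np = \rp \cap \crp = \zpp$.
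\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:msw}]
Apply Theorem~\ref{thm:main} with an integer $a \ge \alpha + 2$, so that $\rand \ge \frac{1}{2} k^{\alpha + 1}$. For all large $k$, both $\rand^{\delta}$ and $k^{-\alpha} \cdot \rand$ are at least $2$. An election with $\opt \le 1 + 1/\sqrt{k}$ then belongs to both classes in Theorem~\ref{thm:msw}. The other case has $\opt \ge (1 - 2/\sqrt{k}) \cdot \rand = (1 - o(1)) \cdot \rand$.
\end{proof}

We now turn to approximation ratios. In the maximization version of the problem, the value of a committee $T$ is $m + 1 - r_{\V}(T)$. The first part below strengthens Corollary 1 of~\cite{MSW}, and the second recovers Corollary 2 of~\cite{MSW}.

\begin{corollary}
\label{cor:approx}
Fix $\varepsilon \in (0,1)$. If $\zpp \neq \np$, then even for large $k$ and $m = k^a$, no polynomial-time algorithm has approximation ratio $(1 - \varepsilon) \cdot \rand$ for the minimization version, or $1 - \frac{1 - \varepsilon}{k+1}$ for the maximization version.
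\end{corollary}
\begin{proof}
Suppose $\opt \le 1 + 1/\sqrt{k}$. The first algorithm would return a score of at most $(1 + 1/\sqrt{k})(1 - \varepsilon) \cdot \rand$. The second would return a value of at least $(m-1)\big(1 - \frac{1-\varepsilon}{k+1}\big)$, and hence a score of at most $2 + (1 - \varepsilon) \cdot \rand$. For large $k$, both scores are below $(1 - 2/\sqrt{k}) \cdot \rand$, so either algorithm would separate the cases of Theorem~\ref{thm:main}.
\end{proof}

Both bounds are tight: as $\opt \ge 1$, any algorithm that scores at most $\rand$ attains them with $\varepsilon = 0$.

\subsection{A Deterministic Reduction}
\label{sec:det}
Randomness entered only through Lemma~\ref{lem:random}. It can be removed at the price of citing the following result.

\begin{lemma}[{\cite[Theorem 3.1]{CHL}}]
\label{lem:minwise}
For a set $D$ of size $M$, one can list in time $M^{O(1)}$ a family $\mathcal{H}$ of integer-valued functions on $D$ such that, for all $X \subseteq D$ and $c \in X$,
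\[
\Pr_{h \in \mathcal{H}} \big[ h(c) < h(c') \text{ for all } c' \in X \setminus \{c\} \big] \ge \frac{1 - \eta}{|X|}, \qquad \text{where } \eta = 2^{-\Omega(\log M / \log \log M)}.
\]
\end{lemma}

\begin{theorem}
\label{thm:det}
For every fixed integer $a \ge 2$, it is $\np$-hard to separate $\opt \le 1 + 1/\sqrt{k}$ from $\opt \ge (1 - o(1)) \cdot \rand$ on elections with $m = k^a$. Consequently, Theorem~\ref{thm:msw} and Corollary~\ref{cor:approx} hold assuming only $\p \neq \np$.
\end{theorem}
\begin{proof}
Use the same construction with one order for each $h \in \mathcal{H}$, obtained by sorting $D$ by increasing $h$ and breaking ties arbitrarily. By Eq.~(\ref{eq:count}) and Lemma~\ref{lem:minwise} with $X = S \cup \{c\}$, the average of $\pi(S)$ over these orders is at least
\[
1 + (1 - \eta) \cdot \frac{M - |S|}{|S|+1} \ge (1 - \eta) \cdot \frac{M+1}{|S|+1}.
\]
Thus Eq.~(\ref{eq:key}) loses only a factor of $1 - \eta = 1 - o(1)$, and the ``YES'' case is unchanged.
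\end{proof}

\section{Conclusion}
The optimality of the benchmark $\frac{m+1}{k+1}$ comes down to the cancellation in Eq.~(\ref{eq:key}). Giving $d$ seats to dummies divides the cost of a missed edge by about $d+1$, but it forces $d+1$ edges to be missed. Munagala, Shen, and Wang~\cite{MSW} conjecture a lower bound of $\Omega(s^{3/2}) \cdot \rand$ for efficient algorithms under the $s$-Borda score, where each voter pays for her $s$ best committee members. We do not address that conjecture, and it is natural to ask whether it too can be approached without a gap theorem.

\appendix
\section{Analysis of \textsc{Greedy} for $1$-Borda}
\label{app:greedy}
\textsc{Greedy} repeatedly adds the candidate that lowers the score the most. We show that it scores at most $2 \cdot \rand$. The averaging step is that of~\cite{MSW}, and only the induction is shortened.

Let $x_t$ be the score after $t$ steps, with $r_v(\varnothing) = x_0 = m+1$. For a voter whose current cost is $r$, the gains offered by the $m - t$ unchosen candidates sum to $1 + \cdots + (r-1) = \frac{r(r-1)}{2}$. This expression is convex in $r$, and the best candidate gains at least the average, so
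\[
x_{t+1} \le x_t \left(1 - \frac{x_t - 1}{2(m-t)}\right).
\]
We claim that $(t+1) x_t \le 2(m+1)$, which is true for $t = 0$. If $(t+2) x_t \le 2(m+1)$, the claim for $t+1$ follows from $x_{t+1} \le x_t$. Otherwise $x_t - 1 > \frac{2m - t}{t+2} \ge \frac{2(m-t)}{t+2}$, and the displayed inequality gives $(t+2) x_{t+1} \le (t+1) x_t \le 2(m+1)$. Hence $x_k \le 2 \cdot \rand$. No committee has value above $m$ in the maximization version, so \textsc{Greedy} approximates that version within $1 - \frac{2}{k+1}$.

\end{document}
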